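\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[authoryear, round]{natbib}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\I}{\mathcal{I}}

\title{\Large A short proof of the generalized van Trees inequality:\\
Mixture lower bounds from one randomized shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized van Trees inequality of Takatsu and Kuchibhotla bounds the minimax risk from below for arbitrary functionals and statistical models. It has a chi-squared form and a Hellinger form, which were proved separately. We prove both together in a few lines. The parameter is shifted according to a coin flip, and the Cauchy--Schwarz and Minkowski inequalities are each applied once. A fair coin gives the Hellinger form, which is therefore a consequence of the chi-squared form. We also find the optimal constants in the Hellinger form, and prove the companion bound for absolutely continuous approximations without quoting the classical van Trees inequality.
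\end{abstract}

{\small\textit{Keywords---} van Trees inequality, Hammersley--Chapman--Robbins bound, Hellinger distance, Minimax lower bound, Irregular statistical models}

\section{Introduction}
To certify that an estimator is efficient, a minimax lower bound must have the right constant as well as the right rate. For differentiable functionals of regular models, the constant is given by the local asymptotic minimax theorem, and the van Trees inequality offers a finite-sample route to it \citep{GL95,GS24}. \citet{TK24}, henceforth TK, found finite-sample bounds that keep this constant and require neither differentiability nor regularity.

Their bounds concern a model $\{P_t:t\in\Theta\}$, a functional $\psi:\Theta\to\R^k$, an arbitrary norm $\|\cdot\|$ on $\R^k$, and the minimax risk
\begin{equation*}
\mathcal{M}:=\inf_T\,\sup_{t\in\Theta}\,\E_t\|T(X)-\psi(t)\|^2,
\end{equation*}
where the infimum runs over measurable estimators. The purpose of this manuscript is to simplify the proofs of these bounds with no loss of generality.

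\subsection{Summary of main results}
Let $\Theta=\R^d$. Draw $\theta$ from any prior $Q$ and then $X$ from $P_\theta$. For $h\in\R^d$, let $\PP_h$ be the law of $(X,\theta-h)$ and put $\Delta:=\psi(\theta)-\psi(\theta-h)$. The main theorem of TK, their Theorem~7, states that
\begin{equation}\label{eq:TK}
\mathcal{M}\ge\left[\frac{\|\E\Delta\|}{2H(\PP_0,\PP_h)}-\big(\E\|\Delta\|^2\big)^{1/2}\right]_+^2,
\end{equation}
where $H$ is the Hellinger distance. Their Theorem~6 is an analogous bound in terms of the chi-squared divergence of $\PP_h$ from the mixture $\lambda\PP_h+(1-\lambda)\PP_0$.

Our proof rests on two observations. First, this mixture is the law of $(X,\theta-Zh)$, where $Z$ is an independent Bernoulli$(\lambda)$ variable. The error of $T$ against the randomized target $\psi(\theta-Zh)$ is its true error plus $Z\Delta$, and the chi-squared bound can be read off from this decomposition (Theorem~\ref{thm:chi}). Second, at $\lambda=1/2$ the chi-squared divergence is at most $H^2(\PP_0,\PP_h)$. Hence \eqref{eq:TK} follows at once, with a smaller subtracted term (Theorem~\ref{thm:hel}). Appendix~\ref{app:main} contains the whole argument, and it quotes no statistical result.

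Two further results complete the picture. Proposition~\ref{prop:opt} gives the optimal constants in \eqref{eq:TK}. Theorem~\ref{thm:approx} is the remaining general bound of TK, their Theorem~5, for which we give a self-contained proof.

\subsection{Motivation}
\subsubsection{The existing proofs}
The only proofs of the two mixture bounds that we know are those in Appendix~B of TK. For the chi-squared bound, they expand several mixture integrals, introduce a free parameter through Young's inequality, and optimize that parameter by calculus. For the Hellinger bound, they run a second argument, which factorizes the ratio $d\PP_h/d\PP_0$ and estimates the risks under $\PP_0$ and $\PP_h$ separately. The coin removes the expansions and the optimization, and the second argument becomes unnecessary. We also never need $\PP_h\ll\PP_0$ for the Hellinger bound, a relation that can fail in irregular models.

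\subsubsection{Related lower bounds}
The ingredients have a long history. Translating the joint law of the data and the parameter goes back at least to \citet{BZ76}; see also \citet{GS24} and \citet{PW25}. \citet{V79} used a mixture as the reference measure to treat unbiased estimation in irregular models. The divergence at $\lambda=1/2$ is the Vincze--Le Cam divergence, and its comparison with the Hellinger distance is classical \citep{LC86,PW25}. What we add is the randomized target, and the observation that this comparison reduces one theorem of TK to the other.

The inequality in Proposition~\ref{prop:opt} uses the Hellinger factorization of \citet{IH81} and \citet{SW83}, as does the proof in TK. A sharp scalar relation between means, variances and the Hellinger distance is due to \citet{N20}.

TK obtain their Theorem~5 by citing the multivariate van Trees inequality of \citet{GS24}. Our proof of it is a shortened arrangement of the method of \citet{GS24}, namely truncation followed by integration along coordinate lines, and we claim no new idea there. \citet{Y26} extends that bound in another direction, for densities that are absolutely continuous in the parameter.

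\subsection*{Organization.}
Section~\ref{sec:setup} fixes the setting, Section~\ref{sec:main} states the results, and Section~\ref{sec:end} concludes. The proofs are in the appendices.

\subsection*{Notation.}
We write $[x]_+:=\max(x,0)$ and $\|\cdot\|_*$ for the norm dual to $\|\cdot\|$. For a random vector $V$ in $\R^k$, $\|V\|_{L_2}:=(\E\|V\|^2)^{1/2}$; for a real random variable the absolute value replaces the norm. All functions are measurable, and $t\mapsto P_t$ is a Markov kernel. We set $0/0=0\cdot\infty=0$, and read a lower bound as zero when its denominator or its subtracted term is infinite.

\section{Setup and background}\label{sec:setup}
\subsection{Preliminaries}
Fix an estimator $T$ and a prior $Q$, and let $\theta\sim Q$ and $X\mid\theta\sim P_\theta$. The error and the Bayes risk of $T$ are
\[
U:=T(X)-\psi(\theta)\quad\text{and}\quad R:=\E\|U\|^2 .
\]
Since $R\le\sup_t\E_t\|T(X)-\psi(t)\|^2$, a lower bound on $R$ that does not involve $T$ is a lower bound on $\mathcal{M}$. It may then be maximized over $Q$ and any other free quantity. We state all results for $R$, and may assume $R<\infty$ in the proofs.

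For any real $S$ and $\R^k$-valued $W$ that are square integrable, the Cauchy--Schwarz and Minkowski inequalities give
\begin{equation}\label{eq:basic}
\|\E[SW]\|\le\|S\|_{L_2}\|W\|_{L_2}\le\|S\|_{L_2}\left(\sqrt R+\|W-U\|_{L_2}\right).
\end{equation}
It thus suffices to find $S$ and $W$ for which $\E[SW]$ and $W-U$ do not depend on $T$.

The two divergences are
\[
\chi^2(P\|P'):=\int\left(\frac{dP}{dP'}-1\right)^2dP'\quad\text{and}\quad H^2(P,P'):=\int\left(\sqrt{dP}-\sqrt{dP'}\right)^2,
\]
with $\chi^2(P\|P')=\infty$ unless $P\ll P'$.

\subsection{Regular models}
This subsection is needed only for Theorem~\ref{thm:approx}. Let $\Theta\subseteq\R^d$ be open, and let $P_t$ have a jointly measurable density $\xi_t^2$, with $\xi_t\ge0$, relative to a $\sigma$-finite measure $\nu$. The model is \emph{Hellinger differentiable} if $t\mapsto\xi_t\in L_2(\nu)$ is differentiable at every point of $\Theta$. With $\dot\xi_t$ its gradient, the Fisher information is $\I(t):=4\int\dot\xi_t\dot\xi_t^\top d\nu$.

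A function on $\Theta$ is called \emph{absolutely continuous} if, on almost every line parallel to a coordinate axis, it is absolutely continuous on the compact intervals contained in $\Theta$.

\begin{definition}[Nice priors]\label{def:nice}
Let $\phi:\Theta\to\R^k$ be absolutely continuous, with $d\times k$ matrix of partial derivatives $\nabla\phi$. A prior $Q$ is nice for $\phi$ if
\begin{enumerate}
\item[(1)] $Q$ has an absolutely continuous Lebesgue density $q$, and $\I(Q):=\int_{\{q>0\}}\nabla q\nabla q^\top/q$ is finite and positive definite;
\item[(2)] the entries of $\nabla\phi$ and the trace of $\I(\cdot)$ are $Q$-integrable;
\item[(3)] $q(t)\to0$ whenever $t$ tends to a finite boundary point of $\Theta$ along a line parallel to a coordinate axis.
\end{enumerate}
\end{definition}
This is Definition~1 of TK, without their requirement that $\phi$ itself be integrable.

\section{General minimax lower bounds}\label{sec:main}
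\subsection{The chi-squared bound}
Let $\Theta=\R^d$ and $h\in\R^d$. The law $\PP_h$ of $(X,\theta-h)$ is the measure that TK write as $dP_{t+h}(x)\,dQ(t+h)$. With $\Delta=\psi(\theta)-\psi(\theta-h)$ and $\lambda\in[0,1]$, define
\[
B:=\E\|\Delta\|^2,\qquad \MM_\lambda:=\lambda\PP_h+(1-\lambda)\PP_0,\qquad \chi_\lambda:=\sqrt{\chi^2(\PP_h\|\MM_\lambda)}.
\]

\begin{theorem}[Theorem~6 of TK]\label{thm:chi}
For every estimator $T$, prior $Q$, shift $h\in\R^d$ and $\lambda\in[0,1]$,
\[
R\ge\left[\frac{(1-\lambda)\|\E\Delta\|}{\chi_\lambda}-\sqrt{\lambda B}\right]_+^2 .
\]
\end{theorem}

\subsection{The Hellinger bound}
\begin{theorem}[Theorem~7 of TK, with a smaller subtracted term]\label{thm:hel}
For every estimator $T$, prior $Q$ and shift $h\in\R^d$, we have $\chi_{1/2}\le H(\PP_0,\PP_h)$, and consequently
\[
R\ge\left[\frac{\|\E\Delta\|}{2H(\PP_0,\PP_h)}-\sqrt{B/2}\right]_+^2 .
\]
In particular, \eqref{eq:TK} holds.
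\end{theorem}

\begin{remark}[Irregular models]
TK reserve irregular models for the Hellinger bound, because the chi-squared divergence may be infinite. This can happen only at $\lambda=0$. Theorem~\ref{thm:chi} at $\lambda=1/2$ is always at least as strong as \eqref{eq:TK}, so it has every consequence that \eqref{eq:TK} has.
\end{remark}

The subtracted term can be reduced once more, and no further.

\begin{proposition}\label{prop:opt}
If $R$ and $B$ are finite, then
\[
\|\E\Delta\|\le H(\PP_0,\PP_h)\left(2\sqrt R+\sqrt B\right).
\]
Thus \eqref{eq:TK} holds with its subtracted term halved. Neither the coefficient $2$ of $\sqrt R$ nor the coefficient $1$ of $\sqrt B$ can be lowered.
\end{proposition}

\subsection{General parameter spaces}
The proofs use $t\mapsto t-h$ only as a measurable map of the parameter space into itself. Theorems~\ref{thm:chi} and~\ref{thm:hel} and the inequality of Proposition~\ref{prop:opt} therefore hold on any measurable space $\Theta$, with $\theta-h$ replaced by $\tau(\theta)$ for any measurable $\tau:\Theta\to\Theta$. The extension in Section~3.4 of TK, for a diffeomorphism $\varphi:\R^d\to\Theta$, is the case $\tau(t)=\varphi(\varphi^{-1}(t)-h)$ with the prior transported by $\varphi$.

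\subsection{The bound for approximating functionals}
\begin{theorem}[Theorem~5 of TK]\label{thm:approx}
Let the model be Hellinger differentiable on an open set $\Theta\subseteq\R^d$. Let $\phi:\Theta\to\R^k$ be absolutely continuous and let $Q$ be nice for $\phi$. Define
\[
D:=\E\nabla\phi(\theta),\qquad J:=\I(Q)+\E\,\I(\theta),\qquad\Gamma:=D^\top J^{-1}D .
\]
Then, for every estimator $T$,\footnote{TK print $\|\Gamma^{1/2}u\|$ in place of $(u^\top\Gamma u)^{1/2}$. That norm must be read as Euclidean, as it is in their proof. Otherwise, replacing $\|\cdot\|$ by $c\|\cdot\|$ with $\phi=\psi$ would multiply the bound by $c^4$ and the risk only by $c^2$.}
\[
R\ge\left[\sup_{\|u\|_*\le1}(u^\top\Gamma u)^{1/2}-\|\psi(\theta)-\phi(\theta)\|_{L_2}\right]_+^2 .
\]
\end{theorem}

\section{Concluding remarks}\label{sec:end}
TK interpret their bounds as the efficiency bound for a surrogate target, minus the distance from that target to the true one. For the mixture bounds, our proof makes this interpretation literal: the surrogate is $\psi(\theta-Zh)$ and the distance is $\sqrt{\lambda B}$. We have not revisited the asymptotic results and examples that TK derive from the general bounds. In irregular examples, it may be worthwhile to optimize over $\lambda$ before passing to the Hellinger distance.

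\begin{appendices}
\section{Proofs of the mixture bounds}\label{app:mix}
\subsection{Proof of Theorems~\ref{thm:chi} and~\ref{thm:hel}}\label{app:main}
We may assume that $R$, $\lambda B$ and $\chi_\lambda$ are finite. Let $Z\sim\mathrm{Bernoulli}(\lambda)$ be independent of $(X,\theta)$, so that $Y:=(X,\theta-Zh)$ has law $\MM_\lambda$. With $f(x,t):=T(x)-\psi(t)$, put
\[
W:=f(Y)=U+Z\Delta\quad\text{and}\quad S:=\frac{d\PP_h}{d\MM_\lambda}(Y)-1 .
\]
Then $\|W-U\|_{L_2}=\sqrt{\lambda B}$ and $\|S\|_{L_2}=\chi_\lambda$. In particular $W$ and $SW$ are integrable, and
\[
\E[SW]=\int f\,d\PP_h-\int f\,d\MM_\lambda=\E[U+\Delta]-\E[U+Z\Delta]=(1-\lambda)\,\E\Delta .
\]
Hence \eqref{eq:basic} reads
\[
(1-\lambda)\|\E\Delta\|\le\chi_\lambda\left(\sqrt R+\sqrt{\lambda B}\right),
\]
which is Theorem~\ref{thm:chi}.

For $\lambda=1/2$, the densities of $\PP_h$ and $\PP_0$ relative to $\MM_{1/2}$, evaluated at $Y$, are $1+S$ and $1-S$. Since $\sqrt{1-x}\le1-x/2$ on $[0,1]$,
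\[
H^2(\PP_0,\PP_h)=\E\left[2-2\sqrt{1-S^2}\right]\ge\E S^2=\chi_{1/2}^2 .
\]
Theorem~\ref{thm:hel} follows. \qed

\begin{remark}
The calculation in Appendix~B.1 of TK ends with a slightly sharper expression than the one in their theorem. It too follows from the proof above. Conditioning on $Z$ before applying Minkowski's inequality gives
\[
\E\|W\|^2\le(1-\lambda)R+\lambda\big(\sqrt R+\sqrt B\big)^2=\big(\sqrt R+\lambda\sqrt B\big)^2+\lambda(1-\lambda)B,
\]
and the first inequality in \eqref{eq:basic} then yields
\[
\sqrt R\ge\left[(1-\lambda)^2\|\E\Delta\|^2/\chi_\lambda^2-\lambda(1-\lambda)B\right]_+^{1/2}-\lambda\sqrt B .
\]
\end{remark}

\subsection{Proof of Proposition~\ref{prop:opt}}
Write $H=H(\PP_0,\PP_h)$, and let $r_0^2$ and $r_h^2$, with $r_0,r_h\ge0$, be the densities of $\PP_0$ and $\PP_h$ relative to $\MM_{1/2}$. The law of $f$ is that of $U$ under $\PP_0$ and that of $U+\Delta$ under $\PP_h$. Applying the Cauchy--Schwarz inequality to each of the two summands gives
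\[
\|\E\Delta\|=\left\|\int(r_h-r_0)(fr_0+fr_h)\,d\MM_{1/2}\right\|\le H\left(\|U\|_{L_2}+\|U+\Delta\|_{L_2}\right)\le H\left(2\sqrt R+\sqrt B\right).
\]

Now suppose that $\|\E\Delta\|\le H(c_1\sqrt R+c_2\sqrt B)$ always holds. We test it with $d=k=1$, $T(X)=X$ and $h>0$.

First take $P_t=N(t,1)$, $\psi(t)=t$ and $Q=N(0,\sigma^2)$. Then $R=1$, $\E\Delta=\sqrt B=h$ and $H^2=2-2\exp\{-h^2(1+\sigma^{-2})/8\}$. Letting $h\downarrow0$ and then $\sigma\to\infty$ gives $c_1\ge2$.

Next take $\psi(t)=1\{t\ge0\}$, let $P_t$ be the point mass at $\psi(t)$, and let $Q$ be standard exponential. Then $R=0$, $\E\Delta=B=1-e^{-h}$ and $H^2=2-2e^{-h/2}$. Letting $h\downarrow0$ gives $c_2\ge1$. \qed

\section{Proof of the bound for approximating functionals}
We use one theorem of calculus \citep[Theorem~7.21]{R87}: a real function that is differentiable at every point of a compact interval, with integrable derivative, is the integral of its derivative and hence absolutely continuous.

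\paragraph{The score.}
Define, almost surely,\footnote{The difference quotients of $\xi_t(x)$ are jointly measurable and converge in $L_2(\nu)$ for each $t$. They therefore have a jointly measurable limit that equals $\dot\xi_t$ for almost every $t$, and we use this version.}
\[
S:=\frac{\nabla q(\theta)}{q(\theta)}+\frac{2\dot\xi_\theta(X)}{\xi_\theta(X)} .
\]
For a bounded real function $a$ of the data, $m(t):=\int a\,\xi_t^2\,d\nu$ is a bounded quadratic form in $\xi_t$. By the chain rule, $m$ is differentiable everywhere, with
\[
\nabla m(t)=2\int a\,\xi_t\dot\xi_t\,d\nu\quad\text{and}\quad|\partial_jm(t)|\le\|a\|_\infty\,\I_{jj}(t)^{1/2}.
\]
The case $a=1$ shows that the second summand of $S$ has mean zero given $\theta$. The two summands are thus orthogonal, and $\E(v^\top S)^2\le v^\top Jv$ for all $v\in\R^d$.

\paragraph{The identity.}
Let $b:\Theta\to\R$ be bounded and absolutely continuous, with $Q$-integrable gradient. We claim that
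\begin{equation}\label{eq:ibp}
\E\big[S\,\{a(X)-b(\theta)\}\big]=\E\nabla b(\theta).
\end{equation}
Put $F:=q\,(m-b)$, so that $|F|\le Cq$ for a constant $C$. Almost everywhere on $\{q>0\}$, the product rule gives
\[
\partial_jF(t)=q(t)\Big(\E\big[S_j\{a(X)-b(\theta)\}\mid\theta=t\big]-\partial_jb(t)\Big).
\]
This function is integrable, and \eqref{eq:ibp} says that its integral over $\{q>0\}$ is zero.

By Fubini's theorem, it suffices to check this on a line parallel to the $j$th axis, along which $q$ and $b$ are locally absolutely continuous and $q$, $q\I_{jj}$ and $\partial_jF$ are integrable over $\{q>0\}$. On such a line, $\{q>0\}$ is a countable union of disjoint open intervals. Fix one of them. On its compact subintervals $q$ is bounded away from zero, so $\partial_jm$ is integrable there. The quoted theorem makes $m$, and hence $F$, absolutely continuous on these subintervals.

The integral of $\partial_jF$ over the interval is therefore the difference of the limits of $F$ at its endpoints, which exist by integrability. Both limits are zero, because $|F|\le Cq$ and $\liminf q=0$ at each endpoint. This last fact holds by continuity at an endpoint inside $\Theta$, by Definition~\ref{def:nice}(3) at an endpoint on the boundary, and by integrability at an infinite endpoint. Summing over the intervals proves \eqref{eq:ibp}.

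\paragraph{The bound.}
Fix $u$ with $\|u\|_*\le1$, and set $v:=J^{-1}Du$ and $\gamma:=(u^\top\Gamma u)^{1/2}$. Then $v^\top Du=v^\top Jv=\gamma^2$. For $K>0$, take
\[
a:=K\sin(u^\top T/K)\quad\text{and}\quad b:=K\sin(u^\top\phi/K),
\]
so that $|a(X)-b(\theta)|\le\|T(X)-\phi(\theta)\|$. By \eqref{eq:ibp} and the two inequalities used in \eqref{eq:basic},
\[
v^\top\E\big[\cos(u^\top\phi(\theta)/K)\,\nabla\phi(\theta)\big]u\le\gamma\,\|T(X)-\phi(\theta)\|_{L_2}\le\gamma\left(\sqrt R+\|\psi(\theta)-\phi(\theta)\|_{L_2}\right).
\]
As $K\to\infty$, the left side tends to $\gamma^2$ by dominated convergence. Hence $\gamma\le\sqrt R+\|\psi(\theta)-\phi(\theta)\|_{L_2}$, and taking the supremum over $u$ proves Theorem~\ref{thm:approx}. \qed
\end{appendices}
\end{document}
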